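\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Eigenfunctions as averages]
{$C^m$ Eigenfunctions of Perron-Frobenius Operators as Averages:
A Short Proof of the Falk-Nussbaum Bounds for Hausdorff Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Falk and Nussbaum bound the Hausdorff dimension of the invariant set of an
iterated function system on the line by means of a strictly positive
eigenfunction $v_s$ of a Perron-Frobenius operator and explicit estimates for
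$D^pv_s/v_s$. We give a short proof of their theorem with no loss in the
constants. The eigenfunction is found in the closed convex hull of a compact
family of functions which already satisfy the estimates, so that existence,
smoothness and all the estimates come from one application of Schauder's
theorem. For continued fractions the family is $(1+x/t)^{-2s}$, with $t$ in
an interval. For general $C^m$ systems it comes from the invariant set of a
second iterated function system, which acts on logarithms of functions. We
also prove the dimension formula and the second order convergence of the
resulting upper and lower bounds.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper concerns the theorem on which Falk and Nussbaum \cite{FN} base
their computation of the Hausdorff dimension of the invariant set of an
iterated function system (IFS). Our aim is to prove it by a short and
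self-contained argument.

Let $X$ be a compact interval and let $\theta_b:X\to X$, $b\in\B$, be finitely
many smooth contractions with invariant set $C=\bigcup_b\theta_b(C)$. Given
positive weights $g_b$, consider the Perron-Frobenius operators
\begin{equation}
\label{eq:L}
(L_sf)(x)=\sum_{b\in\B}g_b(x)^s f(\theta_b(x)).
\end{equation}
The theorem says that $L_s$ has a unique strictly positive eigenfunction
$v_s$, that $v_s$ is as smooth as the data, and that the quotients
$D^pv_s/v_s$ obey explicit bounds. When $g_b=|\theta_b'|$ and the sets
$\theta_b(C)$ are disjoint, the eigenvalue decreases with $s$ and equals $1$
at $s=\dim_H(C)$. The most precise form, \cite[Theorem 3.1]{FN}, deals with
the continued fraction maps $\theta_b(x)=1/(x+b)$ and gives upper and lower
bounds for every $p$. The cases $p=1,2$ control the error of linear
interpolation, and so lead to nonnegative matrices whose spectral radii
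enclose that of $L_s$.

The proof in \cite{FN} begins with a theorem of Nussbaum \cite{N}, which rests
on the theory of noncompact positive operators. That theorem gives a spectral
gap in $C^m$, and hence convergence in $C^m$ of the normalized iterates
$L_s^n1$. The terms of $L_s^n1$ are then estimated, in the continued fraction
case by a study of products of $2\times2$ matrices, and the estimates are
passed to the limit. The dimension formula is taken from \cite{NPL}.

We impose the estimates before the eigenfunction is constructed. For continued
fractions, put $f_t(x)=(1+x/t)^{-2s}$. Then
\begin{equation}
\label{eq:key}
(x+b)^{-2s}f_t\Big(\frac1{x+b}\Big)=\Big(x+b+\frac1t\Big)^{-2s}
=\Big(b+\frac1t\Big)^{-2s}f_{b+1/t}(x).
\end{equation}
So, up to normalization, $L_s$ preserves the closed convex hull of the $f_t$,
with $t$ in a suitable interval. This hull is compact in every $C^m$, and
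Schauder's theorem places an eigenfunction in it. The required inequalities
are linear and are evident for each $f_t$, so they hold for the eigenfunction.
For general maps we observe that a single term of \eqref{eq:L} acts on
$\phi=\log f$ by $\phi\mapsto s\log g_b+\phi\circ\theta_b$, which is a
contraction of $C^m$ modulo constants. These contractions form an IFS, and its
compact invariant set takes the place of $\{\log f_t\}$. We need no spectral
gap, no convergence of iterates and no eigenmeasure.

Several of the ideas have a history. Schauder's theorem and the maximum
principle are standard tools in proofs of the Ruelle-Perron-Frobenius theorem;
see \cite[Chapter 2]{PP}. There the convex set is defined by a modulus of
continuity and is compact in the uniform norm, so that smoothness is a
separate problem, treated for example in \cite{Ruelle}. Identity
\eqref{eq:key} is a form of the classical recurrence for the denominators of a
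continued fraction; compare Hensley \cite{Hensley}. The closest precedent for
our point of view is the \emph{involution kernel}, which expresses the
eigenfunction as an integral against an eigenmeasure of a dual operator
\cite{BLT}, \cite{GLP}, \cite[Section 5]{CL}. Its prototype is the formula
$(1+x)^{-1}=\int_0^1(1+xy)^{-2}\,dy$ for the Gauss density. The convergence of
rescaled compositions, which underlies our second IFS, is familiar from
Sullivan's scaling functions; see \cite{BF}. What we add is the use of a
convex hull that is compact in $C^m$ itself, and its construction by
Hutchinson's theorem.

It is also useful to compare later work on the method. The recent papers
\cite{Brown} and \cite{BCLU} quote the one dimensional theorem from
\cite{FN}. In \cite{CLUW} there is a short proof of upper bounds for the
absolute values of the derivatives, for conformal systems in dimension two or
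more. It starts from the eigenfunction supplied by the thermodynamic formalism
and uses complexification, which is not available for $C^3$ maps.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes notation and
lists the classical theorems we use. Section~\ref{sec:examples} states the
results and derives the matrix bounds from them. Section~\ref{sec:exist}
treats existence and uniqueness, and Section~\ref{sec:dim} the dimension
formula. The proof for continued fractions is completed in
Section~\ref{sec:mobius}, and the proof for general maps, which needs one more
lemma, in Section~\ref{sec:general}. Although we never use the spectral gap,
we recover it in Section~\ref{sec:spectrum}. We do not revisit the numerical
experiments of \cite{FN}, or its supplementary results on the power and secant
methods, on which the validity of the bounds does not depend.

\section{Preliminaries}
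\label{sec:prelim}

Let $X\subset\R$ be a finite union of nondegenerate compact intervals, and put
$x_0=\min X$. We write $D=d/dx$, $\Lip$ for the Lipschitz constant, $|U|$ for
the diameter of $U\subset\R$, and $H^s$ for $s$-dimensional Hausdorff measure.
Let $\B$ be a finite nonempty set and $\B_n$ the set of words of length $n$
in $\B$. For $\w=(b_1,\dots,b_n)$ put
\[
\theta_\w=\theta_{b_1}\circ\dots\circ\theta_{b_n},\qquad
g_\w=\prod_{k=1}^n g_{b_k}\circ\theta_{(b_{k+1},\dots,b_n)},\qquad
W_\w f=g_\w^s\cdot(f\circ\theta_\w).
\]
For the empty word, $\theta_\w$ is the identity and $g_\w=1$. Thus
$L_s^n=\sum_{\w\in\B_n}W_\w$. For $s\ge0$, let $\lambda_s=r(L_s)$ be the
spectral radius of $L_s$ on $C(X)$. As in \cite{FN}, the basic hypothesis is
the following.

\smallskip\noindent
(H2.1) For some $m\ge1$ and all $b\in\B$, we have $g_b,\theta_b\in C^m(X)$,
$g_b>0$ and $\theta_b(X)\subset X$. There are an integer $\mu\ge1$ and
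$\kappa\in(0,1)$ with $\Lip(\theta_\w)\le\kappa$ for all $\w\in\B_\mu$.

\smallskip\noindent
With $c=\kappa^{1/\mu}$, it gives $\Lip(\theta_\w)=O(c^n)$ uniformly for
$\w\in\B_n$.

We use three classical theorems.
\begin{itemize}
\item (Mazur \cite[V.2.6]{DS}.) The closed convex hull of a compact subset of
a Banach space is compact.
\item (Schauder \cite[V.10.5]{DS}.) A continuous self-map of a nonempty
compact convex subset of a Banach space has a fixed point.
\item (Hutchinson \cite[Section 3.1]{Hut}.) Given finitely many contractions
$T_b$ of a nonempty complete metric space, there is exactly one nonempty
compact set $\Phi$ with $\Phi=\bigcup_bT_b(\Phi)$.
\end{itemize}
Let $C$ be the set which the last theorem assigns to the maps $\theta_\w$,
$\w\in\B_\mu$. Since $\bigcup_b\theta_b(C)$ is invariant for the same maps, it
equals $C$. Statements about dimension require two more hypotheses.

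\smallskip\noindent
(H2.2) $X$ is an interval and $g_b=|\theta_b'|$, so that $g_\w=|\theta_\w'|$.

\smallskip\noindent
(H2.3) The sets $\theta_b(C)$, $b\in\B$, are pairwise disjoint.

\smallskip
We end with the familiar comparison principle for positive operators. When $Y$
is finite, it is a statement about nonnegative matrices.

\begin{lem}
\label{lem:compare}
Let $Y$ be compact, let $T$ be a positive linear operator on $C(Y)$, let
$w\in C(Y)$ be strictly positive, and let $\lambda\ge0$. If $Tw\le\lambda w$,
then $r(T)\le\lambda$. If $Tw\ge\lambda w$, then $r(T)\ge\lambda$.
\end{lem}

\begin{proof}
Positivity gives $\|T^n\|=\|T^n1\|_\infty$ and
$(\min w)T^n1\le T^nw\le(\max w)T^n1$. Hence
$r(T)=\lim\|T^nw\|_\infty^{1/n}$. Now iterate the assumed inequality.
\end{proof}

\section{Examples and the approximation scheme}
\label{sec:examples}

\subsection{Continued fraction Cantor sets}
Let $\B$ be a finite nonempty set of positive reals, with $\gamma=\min\B$ and
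$\Gamma=\max\B$. Fix $\ell\ge\gamma^{-1}$ and take
\[
X=[0,\ell],\qquad \theta_b(x)=(x+b)^{-1},\qquad g_b(x)=(x+b)^{-2}.
\]
Since
$(\theta_a\circ\theta_b)'(x)=(1+a(x+b))^{-2}\le(1+\gamma^2)^{-2}$,
hypothesis (H2.1) holds for every $m$ with $\mu=2$, and (H2.2) is clear. If
$\B\subset\N$, then $C$ is the set of infinite continued fractions with digits
in $\B$. In that case (H2.3) holds too. Indeed, $C=\bigcup_b\theta_b(C)$ shows
first that $0\notin C$ and then that $C\subset(0,1)$, so $b$ is the integer
part of $1/y$ for every $y\in\theta_b(C)$.

Here is the main theorem. For $\B\subset\N$ and $\ell=\gamma^{-1}$ it is
\cite[Theorem 3.1]{FN}, and it also contains \cite[Corollary 6.4]{FN}. We
write $(2s)_p=2s(2s+1)\cdots(2s+p-1)$.

\begin{thm}
\label{thm:cf}
For each $s>0$, the operator $L_s$ has a strictly positive eigenfunction
$v_s\in C(X)$, unique up to a scalar factor, and its eigenvalue is
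$\lambda_s=r(L_s)>0$. The function $v_s$ is infinitely differentiable, and for
all $p\ge1$ we have on $X$
\begin{equation}
\label{eq:cf}
(2s)_p\,(\ell+\Gamma+\gamma^{-1})^{-p}\,v_s\le(-1)^pD^pv_s
\le(2s)_p\,\gamma^{-p}\,v_s.
\end{equation}
The function $s\mapsto\lambda_s$ is continuous and strictly decreasing. If
$\B\subset\N$, then $\dim_H(C)$ is the only $s\ge0$ with $\lambda_s=1$.
\end{thm}

\subsection{Maps of finite regularity}
Now assume only (H2.1). For $1\le j\le m$, the product and chain rules give
\begin{equation}
\label{eq:chain}
D^j(W_\w f)=g_\w^s\Big[(\theta_\w')^j\,(D^jf)\circ\theta_\w
+\sum_{i=0}^{j-1}p^\w_{ji}\,(D^if)\circ\theta_\w\Big],
\end{equation}
with continuous coefficients $p_{ji}^\w$ which do not depend on $f$. Let
$P_{ji}=\max_{\w\in\B_\mu}\|p^\w_{ji}\|_\infty$, and define
\begin{equation}
\label{eq:M}
M_0=1,\qquad M_j=\frac1{1-\kappa^j}\sum_{i=0}^{j-1}P_{ji}M_i .
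\end{equation}
Remark~\ref{rem:constants} shows that $M_1,M_2,M_3$ are no larger than the
constants of \cite[Theorems 5.1--5.3]{FN}.

\begin{thm}
\label{thm:general}
Assume (H2.1) and let $s\ge0$. Then $L_s$ has a strictly positive
eigenfunction $v_s\in C(X)$, unique up to a scalar factor, and its eigenvalue
is $\lambda_s>0$. Moreover $v_s\in C^m(X)$ and
\[
|D^jv_s|\le M_jv_s,\qquad 1\le j\le m.
\]
Under (H2.2), $s\mapsto\lambda_s$ is continuous and strictly decreasing. If
(H2.3) holds as well, $\dim_H(C)$ is the only $s\ge0$ with $\lambda_s=1$.
\end{thm}

For $C^3$ contractions with nonvanishing derivative, and $g_b=|\theta_b'|$,
this applies with $m=2$, which is all that the approximation scheme requires.

\subsection{The matrices $A_s$ and $B_s$}
We recall from \cite{FN} how these theorems are used. Assume (H2.1)--(H2.3),
with $m\ge2$ and at least two maps. For $s>0$ we have
\[
|v_s'|\le Mv_s,\qquad \alpha v_s\le v_s''\le\beta v_s,
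\]
where $(M,\alpha,\beta)=(M_1,-M_2,M_2)$. For continued fractions we read the
three constants from \eqref{eq:cf} instead.

Divide $X$ by nodes $x_0<x_1<\dots<x_N$ with spacing $h$. For
$w\in\R^{N+1}$, let $w^I$ be the piecewise linear function with
$w^I(x_k)=w_k$. Put $Q(y)=(x_{k+1}-y)(y-x_k)$ on $[x_k,x_{k+1}]$, and
\[
\alpha_h=\min_\pm\alpha e^{\pm Mh},\qquad
\beta_h=\max_\pm\beta e^{\pm Mh},\qquad
\eta=\frac{h^2}8\max(|\alpha_h|,|\beta_h|).
\]
Define matrices by
\[
(A_sw)_k=L_s\big[(1-\tfrac12\beta_hQ)w^I\big](x_k),\qquad
(B_sw)_k=L_s\big[(1-\tfrac12\alpha_hQ)w^I\big](x_k).
\]
For continued fractions on $[0,\gamma^{-1}]$ these are exactly the matrices of
\cite[Section 3.1]{FN}.

\begin{cor}
\label{cor:matrices}
Suppose that $\eta<1$, and put $q=(1+\eta)/(1-\eta)$. Then $A_s$ and $B_s$ are
nonnegative, and
\begin{equation}
\label{eq:enclose}
r(A_s)\le\lambda_s\le r(B_s)\le q\,r(A_s).
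\end{equation}
Consequently $r(A_s)\ge1$ implies $s\le\dim_H(C)$, and $r(B_s)\le1$ implies
$s\ge\dim_H(C)$. For small $h$, each of these two tests succeeds at some $s$
within $O(h^2)$ of $\dim_H(C)$.
\end{cor}

\begin{proof}
Since $0\le Q\le h^2/4$, both correction factors lie in $[1-\eta,1+\eta]$. So
the matrices are nonnegative and $B_s\le qA_s$ entrywise, which gives the last
inequality in \eqref{eq:enclose}. Let $w_k=v_s(x_k)$. The error formula for
linear interpolation reads $v_s(y)=w^I(y)-\frac12Q(y)v_s''(\xi)$, with $\xi$
in the same subinterval as $y$. As $|D\log v_s|\le M$, the number $v_s(\xi)$
is within a factor $e^{Mh}$ of the values at both ends of the subinterval, and
hence of $w^I(y)$. Therefore
\[
(1-\tfrac12\beta_hQ)w^I\le v_s\le(1-\tfrac12\alpha_hQ)w^I .
\]
Applying $L_s$ gives $A_sw\le\lambda_sw\le B_sw$, and Lemma~\ref{lem:compare}
completes the proof of \eqref{eq:enclose}. The two tests follow because
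$\lambda_s$ is strictly decreasing.

For $s$ near $s_*=\dim_H(C)$ and small $h$, we have $q\le c^{-Eh^2}$ with a
fixed $E>0$. Put $\eps=Eh^2$. By \eqref{eq:monotone} below,
$\lambda_{s_*+\eps}\le c^\eps$ and $\lambda_{s_*-\eps}\ge c^{-\eps}$. Thus
\eqref{eq:enclose} gives $r(B_{s_*+\eps})\le1\le r(A_{s_*-\eps})$.
\end{proof}

\section{Existence and uniqueness of positive eigenfunctions}
\label{sec:exist}

From now on (H2.1) is in force. Fix $s\ge0$. Let $F\subset C^m(X)$ be a
nonempty set of strictly positive functions, each with $f(x_0)=1$. We call $F$
\emph{stable} if $W_bf$ is a positive multiple of a member of $F$ whenever
$f\in F$ and $b\in\B$.

\begin{lem}
\label{lem:exist}
If $F$ is stable and compact in $C^m(X)$, then its closed convex hull in
$C^m(X)$ contains a strictly positive eigenfunction of $L_s$.
\end{lem}

\begin{proof}
The closed convex hull $\widehat F$ is compact by Mazur's theorem. The members
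of $F$ have a common positive lower bound, and so do those of $\widehat F$.
Hence $\Psi(f)=L_sf/(L_sf)(x_0)$ is continuous on $\widehat F$. If $f$ is a
convex combination of members of $F$, then by stability $\Psi(f)$ is a
nonnegative combination of members of $F$. Evaluation at $x_0$ shows that its
coefficients add up to $1$. By continuity $\Psi(\widehat F)\subset\widehat F$,
and Schauder's theorem gives a fixed point.
\end{proof}

\begin{lem}
\label{lem:unique}
Let $v\in C(X)$ be strictly positive, with $L_sv=\lambda v$. Then
$\lambda=\lambda_s>0$, and every $f\in C(X)$ with $L_sf=\lambda_sf$ is a
multiple of $v$. In particular, all strictly positive eigenfunctions are
proportional.
\end{lem}

\begin{proof}
Clearly $\lambda>0$, and $\lambda=\lambda_s$ by Lemma~\ref{lem:compare}. The
functions $\pi_\w=W_\w v/(\lambda^nv)$, $\w\in\B_n$, are strictly positive and
add up to $1$, and $u=f/v$ satisfies
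\[
u(x)=\sum_{\w\in\B_n}\pi_\w(x)\,u(\theta_\w(x)).
\]
So if $u$ has its maximum at $x$ and its minimum at $y$, it also has its
maximum at $\theta_\w(x)$ and its minimum at $\theta_\w(y)$, for every $\w$.
These points are $O(c^n)$ apart. By uniform continuity, $\max u=\min u$.
\end{proof}

\section{The spectral radius of $L_s$ and Hausdorff dimension}
\label{sec:dim}

In this section we assume (H2.2).

\begin{lem}
\label{lem:monotone}
The function $s\mapsto\lambda_s$ is continuous and strictly decreasing on
$[0,\infty)$, and takes the value $1$ at exactly one point $s_*$.
\end{lem}

\begin{proof}
Let $c_0=\min_{b,x}g_b(x)>0$. If $\mu$ divides $n$, then
$c_0^n\le g_\w\le c^n$ for $\w\in\B_n$. Since
$\lambda_s=\lim\|\sum_{\w\in\B_n}g_\w^s\|_\infty^{1/n}$, we obtain
\begin{equation}
\label{eq:monotone}
c_0^{\,t-s}\lambda_s\le\lambda_t\le c^{\,t-s}\lambda_s,\qquad 0\le s\le t.
\end{equation}
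Together with $\lambda_0=\#\B\ge1$, this proves the lemma.
\end{proof}

The next lemma is Bowen's formula \cite{Bowen}. The proof is the usual mass
distribution argument (see \cite[Chapter 5]{Falconer}), with $L_s^n$ in place
of a measure.

\begin{lem}
\label{lem:bowen}
Assume (H2.3), and suppose that $L_s$ has a strictly positive eigenfunction
for each $s>0$. Then $\dim_H(C)=s_*$.
\end{lem}

\begin{proof}
If $\#\B=1$, then $C$ is a point and $s_*=0$. Otherwise let $s=s_*>0$, let
$v=L_sv$ be the eigenfunction, and put $R=\max v/\min v$. Applying $L_s^n$ to
$v/\max v\le1\le v/\min v$ gives
\begin{equation}
\label{eq:R}
R^{-1}\le L_s^n1\le R,\qquad n\ge0.
\end{equation}
By the definition of $g_\w$, the number $\Lip(\log g_\w)$ is at most a
constant times $\sum_{k\ge0}c^k$. So there is a $K$, independent of $\w$, with
$d_\w:=\max g_\w\le K\min g_\w$. By the mean value theorem,
\begin{equation}
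\label{eq:distortion}
K^{-1}d_\w|x-y|\le|\theta_\w(x)-\theta_\w(y)|\le d_\w|x-y|.
\end{equation}
The sets $\theta_\w(X)$, $\w\in\B_n$, cover $C$, have diameter $O(c^n)$, and
satisfy
$\sum_\w|\theta_\w(X)|^s\le(K|X|)^s(L_s^n1)(x_0)\le(K|X|)^sR$.
Hence $H^s(C)<\infty$.

For the lower bound, let $\delta>0$ be the least distance between two of the
sets $\theta_b(C)$. For each bounded open interval $U\ne\emptyset$ there is a
word $\w$ with
\begin{equation}
\label{eq:word}
U\cap C\subset\theta_\w(C),\qquad d_\w\le K|U|/\delta.
\end{equation}
To find it, start from the empty word, for which the inclusion holds. As long
as the inequality fails, \eqref{eq:distortion} shows that the sets
$\theta_\w(\theta_b(C))$, $b\in\B$, are more than $|U|$ apart, so we can append
a letter to $\w$ and keep the inclusion. The process stops because $d_\w\to0$.

Let $\chi_U$ be the indicator function of $U\cap C$, and let $L_s$ act by
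\eqref{eq:L} on arbitrary functions on $C$. If the word in \eqref{eq:word} has
length $k$, then $L_s^k\chi_U\le g_\w^s\le d_\w^s$ on $C$, because the sets
$\theta_\tau(C)$, $\tau\in\B_k$, are disjoint. By \eqref{eq:R},
$L_s^n\chi_U\le Rd_\w^s$ for all $n\ge k$. Thus, if finitely many such
intervals $U_i$ cover $C$, we have on $C$, for large $n$,
\[
R^{-1}\le L_s^n1\le\sum_iL_s^n\chi_{U_i}\le R(K/\delta)^s\sum_i|U_i|^s .
\]
Any countable cover of $C$ can be enlarged to a cover by open intervals with
an arbitrarily small increase of $\sum|U_i|^s$, and then has a finite
subcover. Hence $H^s(C)>0$.
\end{proof}

\section{Estimates for derivatives of $v_s$: continued fractions}
\label{sec:mobius}

\begin{proof}[Proof of Theorem~\ref{thm:cf}]
Fix $m\ge1$, and let
\[
I=[\gamma,\Gamma+\gamma^{-1}],\qquad f_t(x)=(1+x/t)^{-2s},\qquad
F=\{f_t:t\in I\}.
\]
The set $F$ is compact in $C^m(X)$, as a continuous image of $I$. It is stable
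by \eqref{eq:key}, since $b+1/t\in I$ for $b\in\B$ and $t\in I$. By
Lemma~\ref{lem:exist}, its closed convex hull contains a strictly positive
eigenfunction $v_s$. By Lemma~\ref{lem:unique}, the eigenvalue is $\lambda_s$
and $v_s$ is unique; in particular, $v_s$ does not depend on $m$. Now
\[
(-1)^pD^pf_t(x)=(2s)_p\,(x+t)^{-p}f_t(x),\qquad
\gamma\le x+t\le\ell+\Gamma+\gamma^{-1}.
\]
So every $f_t$ satisfies the inequalities \eqref{eq:cf}. For $p\le m$ they are
preserved by convex combinations and by limits in $C^m(X)$, and therefore hold
for $v_s$. Since $m$ is arbitrary, they hold for all $p$. The last two
assertions are Lemmas~\ref{lem:monotone} and~\ref{lem:bowen}.
\end{proof}

\section{Estimates for derivatives of $v_s$: general mappings}
\label{sec:general}

In general there is no explicit compact stable family, but Hutchinson's
theorem provides one. By a \emph{cone} we mean a set closed under addition and
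under multiplication by nonnegative scalars.

\begin{lem}
\label{lem:cone}
Let $\K\subset C^m(X)$ be a closed cone which contains $1$ and satisfies
$W_\w(\K)\subset\K$ for all $\w\in\B_\mu$. Then $\K$ contains a strictly
positive eigenfunction of $L_s$.
\end{lem}

\begin{proof}
Suppose first that $\mu=1$. For $0<\eps\le1$, the seminorm
\[
\|\phi\|_\eps=\Lip(\phi)+\sum_{j=2}^m\eps^{j-1}\|D^j\phi\|_\infty
\]
vanishes on constants, and is equivalent to the $C^m$ norm on the subspace
where $\phi(x_0)=0$. It therefore makes
\[
Y=\{\phi\in C^m(X):\phi(x_0)=0,\ e^\phi\in\K\}
\]
a complete metric space, and $0\in Y$. Define $T_b:Y\to Y$ by
\[
T_b\phi=\log\frac{W_be^\phi}{(W_be^\phi)(x_0)}
=s\log g_b+\phi\circ\theta_b-\log (W_be^\phi)(x_0).
\]
We have $\Lip(\phi\circ\theta_b)\le\kappa\Lip(\phi)$. By the chain rule there
is a constant $c_1$, independent of $\phi$ and $\eps$, with
\[
\|D^j(\phi\circ\theta_b)\|_\infty\le\kappa\|D^j\phi\|_\infty
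+c_1\sum_{i=1}^{j-1}\|D^i\phi\|_\infty,\qquad 2\le j\le m.
\]
Multiplying by $\eps^{j-1}$ and adding, we obtain
$\|\phi\circ\theta_b\|_\eps\le(\kappa+mc_1\eps)\|\phi\|_\eps$ for all
$\phi\in C^m(X)$. Since $T_b\phi-T_b\psi$ differs from
$(\phi-\psi)\circ\theta_b$ by a constant, the maps $T_b$ are contractions when
$\eps$ is small. Let $\Phi\subset Y$ be their compact invariant set. Then
$F=\{e^\phi:\phi\in\Phi\}$ is compact and stable, and its closed convex hull
lies in $\K$. Lemma~\ref{lem:exist} gives the eigenfunction.

For general $\mu$, apply this to $L_s^\mu$, which has the form \eqref{eq:L}
with index set $\B_\mu$. We obtain a strictly positive eigenfunction $v\in\K$
of $L_s^\mu$. Then $L_sv$ is an eigenfunction of $L_s^\mu$ with the same
eigenvalue, so it is a multiple of $v$ by Lemma~\ref{lem:unique}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The set
\[
\K=\{f\in C^m(X):|D^jf|\le M_jf\text{ for }0\le j\le m\}
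\]
is a closed cone containing $1$. For $f\in\K$ and $\w\in\B_\mu$, we have
$W_\w f\ge0$, and \eqref{eq:chain} and \eqref{eq:M} give
\[
|D^j(W_\w f)|\le\Big(\kappa^jM_j+\sum_{i<j}P_{ji}M_i\Big)W_\w f=M_jW_\w f,
\qquad 1\le j\le m.
\]
By Lemma~\ref{lem:cone}, $\K$ contains a strictly positive eigenfunction.
Lemmas~\ref{lem:unique}, \ref{lem:monotone} and~\ref{lem:bowen} give the
remaining assertions.
\end{proof}

\begin{remark}
\label{rem:constants}
Write $\theta=\theta_\w$ and $G_j=D^j(g_\w^s)/g_\w^s$. The coefficients in
\eqref{eq:chain} for $j\le3$ are $p_{j0}=G_j$ and
\[
p_{21}=2G_1\theta'+\theta'',\quad
p_{31}=3G_2\theta'+3G_1\theta''+\theta''',\quad
p_{32}=3G_1(\theta')^2+3\theta'\theta''.
\]
In \cite{FN}, the maxima of $|G_1|$, $|G_2|$, $|G_3|$, $|\theta''|$,
$|\theta'''|$ over $X$ and $\B_\mu$ are called $sC_1$, $sK_2$, $sK_3$, $E_2$,
$E_3$. The triangle inequality gives
\begin{align*}
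(1-\kappa)M_1&=sC_1,\\
(1-\kappa^2)M_2&\le sK_2+(2sC_1\kappa+E_2)M_1,\\
(1-\kappa^3)M_3&\le sK_3+(3sK_2\kappa+3sC_1E_2+E_3)M_1
+3(sC_1\kappa^2+\kappa E_2)M_2.
\end{align*}
The constants of \cite[Theorems 5.1--5.3]{FN} are defined by equality in these
three relations.
\end{remark}

\begin{remark}
\label{rem:signs}
Another choice of cone gives \cite[Theorem 5.4]{FN}. Let $m\ge2$, and suppose
that the first two derivatives of every $\theta_b$ and every $g_b^s$ are
nonnegative. Then each $W_b$ preserves $\{f\in C^m(X):f,f',f''\ge0\}$, so this
cone contains $v_s$. Differentiating the eigenvalue equation now yields
\[
\lambda_sD^jv_s\ge\sum_{b\in\B}D^j(g_b^s)\cdot(v_s\circ\theta_b),\qquad j=1,2.
\]
Hence $D^jv_s>0$ wherever some $D^j(g_b^s)$ is positive.

The $C^3$ example of \cite[Section 3.3]{FN} has $X=[0,1]$ and
\[
\theta_1(x)=\frac{x+ax^{7/2}}{3+2a},\qquad
\theta_2(x)=\theta_1(x)+\frac{2+a}{3+2a},\qquad 0\le a\le1.
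\]
With $g_b=\theta_b'$, it satisfies (H2.1)--(H2.3) for $m=2$, $\mu=1$ and
$\kappa=(2+7a)/(6+4a)$, so Theorem~\ref{thm:general} applies. For $s>0$ the
function $D^2(g_b^s)$ has the sign of
$ax^{1/2}[3+7a(\frac52s-1)x^{5/2}]$. Thus $0<v_s''/v_s\le M_2$ on $(0,1]$ when
$a>0$ and $s>\max\{0,\frac25(1-\frac3{7a})\}$. This gives the estimate of
\cite[Theorem 3.2]{FN} throughout the range in which it is proved there. Some
restriction is needed for the strict inequality, since $v_s$ is constant when
$a=0$.
\end{remark}

\section{The rest of the spectrum of $L_s$ on $C^m(X)$}
\label{sec:spectrum}

The proofs of the results of Section~\ref{sec:examples} are now complete. We
close by deducing the remaining assertions of \cite[Theorem 4.1]{FN}, which is
the result imported there from \cite{N}. Estimating the essential spectral
radius through the highest derivative is a standard device; compare
\cite{Ruelle} and \cite{CI}. We use one fact from Fredholm theory
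\cite[Section IV.5.6]{Kato}. If two bounded operators $T,T_0$ on a complex
Banach space differ by a compact operator, then the spectrum of $T$ in
$|z|>r(T_0)$ consists of isolated eigenvalues of finite algebraic
multiplicity. That is, $T$ has essential spectral radius at most $r(T_0)$.

\begin{thm}
Assume (H2.1), and let $\Lambda$ denote $L_s$ acting on complex valued $C^m$
functions. Its essential spectral radius is at most $c^m\lambda_s$. The
eigenvalue $\lambda_s$ is algebraically simple, and the rest of the spectrum
lies in a disc $|z|\le r_1<\lambda_s$. If $f\in C^m(X)$ is strictly positive,
then $\lambda_s^{-n}\Lambda^nf$ converges in $C^m(X)$ to a positive multiple
of $v_s$.
\end{thm}

\begin{proof}
Let $J:C(X)\to C^m(X)$ be $m$-fold integration from the left end of each
component of $X$. Then $D^mJ$ is the identity, and $JD^m$ differs from the
identity by an operator of finite rank. Put $Sw=\sum_b(\theta_b')^mW_bw$ for
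$w\in C(X)$. By \eqref{eq:chain}, $D^m\Lambda-SD^m$ involves only derivatives
of order less than $m$, so it is compact from $C^m(X)$ to $C(X)$ by the
Arzel\`a-Ascoli theorem. Hence $\Lambda-JSD^m$ is compact. Also
$(JSD^m)^n=JS^nD^m$ and $S^n=\sum_{\w\in\B_n}(\theta_\w')^mW_\w$, so that
$\|S^n\|=O(c^{mn}\|L_s^n\|)$. This proves the first assertion.

Every spectral value with $|z|>c^m\lambda_s$ is therefore an eigenvalue. It is
also an eigenvalue on $C(X)$, so $|z|\le\lambda_s$. Suppose that
$\Lambda f=\zeta\lambda_sf$ with $|\zeta|=1$ and $f\ne0$. Let $u=f/v_s$, and
let $|u|$ be largest at $x$. With the weights of Lemma~\ref{lem:unique},
$\zeta^nu(x)=\sum_{\w\in\B_n}\pi_\w(x)u(\theta_\w(x))$, which forces
$u(\theta_\w(x))=\zeta^nu(x)$ for all $n$ and all $\w\in\B_n$. Hence
\[
|\zeta-1|\,|u(x)|=|u(\theta_\w(\theta_b(x)))-u(\theta_\w(x))|\to0
\qquad(n\to\infty).
\]
So $\zeta=1$, and Lemma~\ref{lem:unique}, applied to the real and imaginary
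parts, shows that $f$ is a multiple of $v_s$.

The equation $\Lambda f=\lambda_s(f+v_s)$ has no solution, for it would give
$\lambda_s^{-n}\Lambda^nf=f+nv_s$, whereas
$|\lambda_s^{-n}\Lambda^nf|\le\|f/v_s\|_\infty v_s$. Thus $\lambda_s$ is
algebraically simple. It is isolated, so the rest of the spectrum is a compact
subset of $|z|<\lambda_s$. It follows that $\lambda_s^{-n}\Lambda^n$ converges
in norm to the spectral projection onto the span of $v_s$. Finally, if
$f\ge\eps v_s$ with $\eps>0$, then the limit of $\lambda_s^{-n}\Lambda^nf$ is
at least $\eps v_s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLT} A. Baraviera, A. O. Lopes, and Ph. Thieullen, \emph{A large
deviation principle for the equilibrium states of H\"older potentials: the
zero temperature case}, Stoch. Dyn. \textbf{6} (2006), 77--96.

\bibitem{BF} T. Bedford and A. M. Fisher, \emph{Ratio geometry, rigidity and
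the scenery process for hyperbolic Cantor sets}, Ergodic Theory Dynam. Systems
\textbf{17} (1997), 531--564.

\bibitem{Bowen} R. Bowen, \emph{Hausdorff dimension of quasi-circles}, Publ.
Math. Inst. Hautes \'Etudes Sci. \textbf{50} (1979), 11--25.

\bibitem{Brown} J. Brown, \emph{Rigorous high-order Hausdorff dimension
estimation of limit sets of continued fraction iterated function systems via
B-splines}, arXiv:2604.20812.

\bibitem{BCLU} J. Brown, V. Chousionis, D. Leykekhman, and M. Urba\'nski,
\emph{Rigorous Hausdorff dimension estimates for continued fractions in $\R^d$
and applications to dimension spectra}, arXiv:2612.22903.

\bibitem{CLUW} V. Chousionis, D. Leykekhman, M. Urba\'nski, and E. Wendt,
\emph{Rigorous Hausdorff dimension estimates for conformal fractals},
arXiv:2408.06330.

\bibitem{CL} L. Cioletti and A. O. Lopes, \emph{Correlation inequalities and
monotonicity properties of the Ruelle operator}, arXiv:1703.06126.

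\bibitem{CI} P. Collet and S. Isola, \emph{On the essential spectrum of the
transfer operator for expanding Markov maps}, Comm. Math. Phys. \textbf{139}
(1991), 551--557.

\bibitem{DS} N. Dunford and J. T. Schwartz, \emph{Linear Operators, Part I},
Interscience, New York, 1958.

\bibitem{Falconer} K. Falconer, \emph{Techniques in Fractal Geometry}, Wiley,
Chichester, 1997.

\bibitem{FN} R. S. Falk and R. D. Nussbaum, \emph{$C^m$ eigenfunctions of
Perron-Frobenius operators and a new approach to numerical computation of
Hausdorff dimension: applications in $\R^1$}, J. Fractal Geom. \textbf{5}
(2018), 279--337; arXiv:1612.00870.

\bibitem{GLP} P. Giulietti, A. O. Lopes, and V. Pit, \emph{Duality between
eigenfunctions and eigendistributions of Ruelle and Koopman operators via an
integral kernel}, arXiv:1411.5866.

\bibitem{Hensley} D. Hensley, \emph{The Hausdorff dimensions of some continued
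fraction Cantor sets}, J. Number Theory \textbf{33} (1989), 182--198.

\bibitem{Hut} J. E. Hutchinson, \emph{Fractals and self-similarity}, Indiana
Univ. Math. J. \textbf{30} (1981), 713--747.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd
ed., Springer, Berlin, 1976.

\bibitem{N} R. D. Nussbaum, \emph{$C^m$ positive eigenvectors for linear
operators arising in the computation of Hausdorff dimension}, Integral
Equations Operator Theory \textbf{84} (2016), 357--393.

\bibitem{NPL} R. D. Nussbaum, A. Priyadarshi, and S. Verduyn Lunel,
\emph{Positive operators and Hausdorff dimension of invariant sets}, Trans.
Amer. Math. Soc. \textbf{364} (2012), 1029--1066.

\bibitem{PP} W. Parry and M. Pollicott, \emph{Zeta functions and the periodic
orbit structure of hyperbolic dynamics}, Ast\'erisque \textbf{187--188}
(1990).

\bibitem{Ruelle} D. Ruelle, \emph{The thermodynamic formalism for expanding
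maps}, Comm. Math. Phys. \textbf{125} (1989), 239--262.

\end{thebibliography}

\end{document}
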